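# The Jacobi–Zariski theorem for Hochschild homology, by resolving the coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cibils, Lanzilotta, Marcos and Solotar stated that every extension of algebras has a Jacobi–Zariski long nearly exact sequence, with a spectral sequence converging to its gap. They later added a hypothesis and changed the abutment. We show by example that the original statements are false, so they cannot be proved as printed. We then give a short proof of the corrected theorem, in all degrees and for arbitrary algebras. The spectral sequence comes from applying the gap complex, as a functor, to a free resolution of the coefficients.

## 1. Introduction

Let $k$ be a field, $B\subset A$ an extension of unital $k$-algebras, and $X$ an $A$-bimodule. Put
$$M=A/B,\qquad M^p=M^{\otimes_B p},\qquad M^0=B.$$
For $n\ge1$ there are natural maps of absolute and relative Hochschild homology
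$$H_n(B,X)\xrightarrow{I_n}H_n(A,X)\xrightarrow{K_n}H_n(A|B,X),$$
with zero composite. They are induced by chain maps $\iota$ and $\kappa$. We must distinguish the *gap*
$$\Gamma_n=\operatorname{Ker}K_n/\operatorname{Im}I_n$$
from the homology of the *gap complex* $G=\operatorname{Ker}\kappa/\operatorname{Im}\iota$, which is defined precisely in §2.

A *Jacobi–Zariski sequence ending in degree $s\geq 1$* is a complex
$$\cdots\xrightarrow{K}H_{s+1}(A|B,X)\xrightarrow{\delta}H_s(B,X)\xrightarrow{I}H_s(A,X)\xrightarrow{K}H_s(A|B,X).$$
It is *nearly exact* if it is exact at $H_n(B,X)$ and at $H_{n+1}(A|B,X)$ for all $n\ge s$.

We will use the hypothesis
$$\operatorname{Tor}^B_i(M,M^n)=0\quad\text{for all }i,n>0.\tag{Tor}$$
It holds if $M$ is flat as a right $B$-module. It also holds if $M$ is flat as a left $B$-module, since then every $M^n$ is.

### Previous results

Kaygun [K] obtained a long exact sequence when $M$ is a flat $B$-bimodule. The main theorem of Cibils, Lanzilotta, Marcos and Solotar [C1, Theorems 4.4 and 5.1] makes three assertions.

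* **(A)** There is always a nearly exact Jacobi–Zariski sequence ending in degree $1$.
* **(B)** Under (Tor), a spectral sequence converges to $\Gamma_*$ in degrees $\ge2$, with first page
$$E^1_{p,q}=\begin{cases}\operatorname{Tor}^{B^e}_q(X,M^p)&\text{if }p,q>0,\\0&\text{otherwise.}\end{cases}\tag{1}$$
* **(C)** If $A$ and $X$ are finite dimensional, then $K_1$ is surjective and $\Gamma_1=0$.

The same authors later found that a hypothesis was missing from their argument. Their corrected theorem [C2, Theorems 3.5 and 3.6] is the best result I know of. It replaces (A) and (B) by the following.

* **(A′)** If $H_n(G)=0$ for $n\gg0$, there is an exact Jacobi–Zariski sequence ending in some degree. If $\dim\Gamma_n=\dim H_n(G)$ for $n\gg0$, there is a nearly exact one. (These dimensions must be understood to be finite; see Example 3.)
* **(B′)** Under (Tor), a spectral sequence with first page (1) converges to $H_*(G)$ in large degrees.

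### Results of this paper

**Assertions (A) and (B) are false.** In §6 we refute both, over every field and in arbitrarily large degrees, with $A$ of dimension six and $M$ projective on both sides. I know of no earlier counterexample.

The following theorem contains (A′), (B′) and (C).

**Theorem.** *Let $B\subset A$ and $X$ be arbitrary.*

**(a)** *We have $H_0(G)=H_1(G)=0$, and the sequence*
$$H_1(B,X)\to H_1(A,X)\to H_1(A|B,X)\to0$$
*is exact.*

**(b)** *For $n\ge1$ there are natural maps*
$$H_{n+1}(A|B,X)\xrightarrow{u_n}H_n(G)\xrightarrow{v_n}H_{n-1}(B,X)$$
*such that $v_nu_n=0$ and $\Gamma_n\cong\operatorname{Ker}v_n/\operatorname{Im}u_n$.*

**(c)** *Let $s\ge1$, and suppose that $u_n$ and $v_n$ vanish for all $n\ge s$. Then there is a nearly exact Jacobi–Zariski sequence ending in degree $s$, with gap $H_*(G)$. The hypothesis holds if $\dim\Gamma_n=\dim H_n(G)<\infty$ for all $n\ge s$. It also holds if $H_n(G)=0$ for all $n\ge s$, and then the sequence is exact.*

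**(d)** *Under (Tor), a spectral sequence with first page (1) converges to $H_*(G)$ in all degrees.*

Part (a) removes the finiteness assumptions from (C). Part (b) identifies the gap as an explicit subquotient of $H_*(G)$, refining the dimension count in [C2].

The main contribution is the proof. For (B′), [C2] refers back to the proof in [C1], which extends [C0] and uses a filtration of the type in [K]. That proof chooses a linear complement to $B$ in $A$, decomposes the gap complex into tensor words, and filters it. It then constructs, by induction on $p$, a bimodule resolution of $M^p$ that matches the $p$-th graded piece. Two more spectral sequences give (A′), and (C) is deduced by duality from a result in another paper.

Here (a)–(c) follow from two long exact sequences, and (d) follows from one vanishing lemma and one double complex. The complement, the decomposition, its filtration and the special resolutions are not needed. We use only textbook homological algebra [W], and no result of [C0], [C1], [C2] or [K].

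## 2. The gap complex

Let $C_n(A,X)=X\otimes A^{\otimes n}$ be the Hochschild complex, with differential $d$. Relative homology [H] is computed by applying $X\otimes_{A^e}-$ to the relative bar resolution $A^{\otimes_B(\bullet+2)}\to A$. The result is $X\otimes_{B^e}A^{\otimes_B\bullet}$. This is a simplicial quotient of $C(A,X)$, whose degeneracies insert $1$.

The normalisation theorem [W, §8.3] says that dividing a simplicial vector space by its degenerate subcomplex does not change its homology. Here the degenerate subcomplex is spanned by the tensors $x\otimes a_1\otimes\dots\otimes a_n$ with some $a_i\in B$, because elements of $B$ can be moved across the tensor signs. Thus $H_*(A|B,X)$ is the homology of a complex $N$ with
$$N_n=X\otimes_{B^e}M^n,$$
and the projection $\kappa:C(A,X)\to N$ is a surjective chain map. This use of normalisation is classical; compare [GS] and [K].

Put $L=\operatorname{Ker}\kappa$. In degree zero,
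$$L_0=\operatorname{span}\{xb-bx: x\in X,\ b\in B\}=d\,C_1(B,X).$$
Let $C'$ be the complex $C(B,X)$ with its degree zero term replaced by $L_0$. Then $C'\subset L$, and
$$H_0(C')=0,\qquad H_n(C')=H_n(B,X)\quad(n\ge1).$$
The *gap complex* is
$$G=G(X)=L/C'.$$
This is the gap complex of [C1]. There one keeps only cycles in degree $1$, which gives the same quotient because $dL_1=dC'_1$.

The complex $G(X)$ is an additive functor of $X$. We have $G_0=0$, and for $p\ge1$ there is a natural exact sequence
$$0\to G_p(X)\to X\otimes\bigl(A^{\otimes p}/B^{\otimes p}\bigr)\to X\otimes_{B^e}M^p\to0.\tag{2}$$

## 3. Proof of (a), (b) and (c)

The inclusions $C'\subset L$ and $L\subset C(A,X)$ give long exact sequences
$$H_{n+1}(G)\xrightarrow{v_{n+1}}H_n(C')\xrightarrow{\alpha}H_n(L)\xrightarrow{\beta}H_n(G)\xrightarrow{v_n}H_{n-1}(C'),\tag{3}$$
$$H_{n+1}(A|B,X)\xrightarrow{\partial}H_n(L)\xrightarrow{j}H_n(A,X)\xrightarrow{K}H_n(A|B,X)\xrightarrow{\partial}H_{n-1}(L).\tag{4}$$
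For $n\ge1$ we have $I_n=j\alpha$. Put $u_n=\beta\partial$, and regard $v_1$ as the zero map to $H_0(B,X)$.

**(a)** By (2), $G_1$ is the kernel of $X\otimes M\to X\otimes_{B^e}M$. It is therefore spanned by the classes of
$$xb\otimes a-x\otimes ba\qquad\text{and}\qquad bx\otimes a-x\otimes ab,$$
for $x\in X$, $a\in A$ and $b\in B$. Modulo $X\otimes B$, these are the boundaries of $x\otimes b\otimes a$ and $x\otimes a\otimes b$, both of which lie in $L_2$. So $H_1(G)=0$. Also $H_0(G)=0$, since $G_0=0$.

By (3), $H_0(L)=0$ and $\alpha$ is surjective in degree $1$. By (4), $K_1$ is surjective and $\operatorname{Ker}K_1=\operatorname{Im}j=\operatorname{Im}I_1$.

**(b)** We have $v_nu_n=v_n\beta\partial=0$. By exactness of (4) and (3), the maps $j$ and $\beta$ induce isomorphisms
$$\frac{\operatorname{Ker}K_n}{\operatorname{Im}I_n}\ \xleftarrow{\ \sim\ }\ \frac{H_n(L)}{\operatorname{Im}\alpha+\operatorname{Im}\partial}\ \xrightarrow{\ \sim\ }\ \frac{\operatorname{Ker}v_n}{\operatorname{Im}u_n}.$$

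**(c)** Let $n\ge s$. Since $v_{n+1}=0$, the map $\alpha$ is injective in degree $n$. Since $u_n=0$, its image contains $\operatorname{Im}\partial$. So we may define
$$\delta=\alpha^{-1}\partial:H_{n+1}(A|B,X)\to H_n(B,X).$$
Then
$$\operatorname{Ker}\delta=\operatorname{Ker}\partial=\operatorname{Im}K_{n+1},\qquad \operatorname{Im}\delta=\alpha^{-1}(\operatorname{Ker}j)=\operatorname{Ker}I_n.$$
The remaining claims follow from (b). In particular, if $H_n(G)$ is finite dimensional, its subquotient $\operatorname{Ker}v_n/\operatorname{Im}u_n$ has the same dimension exactly when $u_n$ and $v_n$ vanish. ∎

## 4. Proof of (d)

Assume (Tor).

**Lemma.** *Let $F$ be a free $A$-bimodule. Then $\operatorname{Tor}^{B^e}_q(F,M^p)=0$ for all $q>0$ and $p\ge0$, and $G(F)$ is acyclic.*

*Proof.* By (Tor) and induction on $n$, the $n$-fold derived tensor power $M\otimes^{\mathbf L}_B\cdots\otimes^{\mathbf L}_BM$ is $M^n$, concentrated in degree zero.

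For the first claim we may take $F=A\otimes A$. Let $P\to M^p$ be a resolution by free $B$-bimodules. Then
$$F\otimes_{B^e}P\cong A\otimes_BP\otimes_BA.$$
Since the terms of $P$ are free bimodules, $V\otimes_BP\otimes_BW$ is exact in $V$ and in $W$, and it represents $V\otimes^{\mathbf L}_BM^p\otimes^{\mathbf L}_BW$. For $V,W\in\{B,M\}$ this is a derived tensor power of $M$, so it has no homology in positive degrees. Applying $0\to B\to A\to M\to0$ in each variable gives the same conclusion for $V=W=A$. This proves the first claim.

Now take $X=F$ in §3. The case $p=0$ of the first claim shows that $C'$ is acyclic. Since $F\otimes_{A^e}-$ is exact, $H_n(A,F)$ and $H_n(A|B,F)$ vanish for $n>0$. Hence $L$ is acyclic, by (4) and $H_0(L)=0$. So $G(F)=L/C'$ is acyclic. ∎

Choose an exact complex of $A$-bimodules
$$Q:\qquad\cdots\to Q_2\to Q_1\to Q_0=X\to0$$
with $Q_q$ free for $q\ge1$. Consider the first quadrant double complex $G_p(Q_q)$.

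*Rows.* Row $0$ is $G(X)$, and the other rows are acyclic by the Lemma. So the total homology is $H_*(G(X))$.

*Columns.* Column $0$ is zero. For $p\ge1$, apply (2) to $Q$. The middle complex is exact, since it is $Q$ tensored with a vector space. Therefore
$$H_q\bigl(G_p(Q)\bigr)\cong H_{q+1}\bigl(Q\otimes_{B^e}M^p\bigr).$$
For $q=0$ the right side vanishes, by right exactness of the tensor product. For $q>0$ it is $\operatorname{Tor}^{B^e}_q(X,M^p)$, because by the Lemma $\cdots\to Q_2\to Q_1$ resolves $X$ by modules that are acyclic for $-\otimes_{B^e}M^p$.

The spectral sequence that starts with the homology of the columns thus has first page (1) and converges to $H_*(G(X))$. This completes the proof of the Theorem. ∎

## 5. The exact sequences

The applications in [C1, §6] follow from a single statement.

**Corollary.** *Assume (Tor). Suppose that $M$ has flat dimension at most $\ell$ over $B^e$, and that for some $r\geq 0$ the bimodule $M^p$ is flat for all $p>r$. Then, for every $X$, there is an exact Jacobi–Zariski sequence ending in degree $r(\ell+1)+1$.*

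*Proof.* By Lazard's theorem, a module is flat if and only if it is a filtered colimit of free modules. So flat $B$-bimodules are flat on each side and are closed under $\otimes_B$.

Let $P\to M$ be a flat bimodule resolution of length at most $\ell$. Then $P^{\otimes_Bp}$ represents the $p$-th derived tensor power of $M$. By (Tor) it is a flat resolution of $M^p$, of length at most $p\ell$. Hence $E^1_{p,q}=0$ unless $p\le r$ and $q\le p\ell$. By (d), $H_n(G)=0$ for $n>r(\ell+1)$. Now apply (c). ∎

If $M$ is a flat bimodule, take $r=\ell=0$. Together with (a), this gives Kaygun's sequence, ending in $H_1(A|B,X)\to0$.

If $M$ is projective on one side, has projective dimension $\ell$ over $B^e$, and satisfies $M^\nu=0$, take $r=\nu-1$. This gives the sequence for bounded extensions [C1, Theorem 6.5], ending in degree $\nu(\ell+1)-\ell$ in place of $\nu(\ell+1)$. The Corollary also covers the proj-bounded extensions of Iusenko and MacQuarrie [IM, Theorem 5.1].

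## 6. Counterexamples to the original statement

The field $k$ is arbitrary. In each example $M$ is projective on both sides, so (Tor) holds.

### Example 1: exactness fails at $H_n(A|B,X)$

Let $A=k[t]$, $B=k[t^2]$ and $X=k$, with $t$ acting as zero. A polynomial ring in one variable has a free bimodule resolution of length one. So
$$H_n(A,X)=H_n(B,X)=0\qquad(n\ge2).$$

The bimodule $M$ is isomorphic to $B$ and is generated by the class of $t$. Thus $N_n$ is one dimensional, spanned by $\kappa(1\otimes t\otimes\dots\otimes t)$. Every term in the boundary of this element vanishes, since $t$ kills $X$ and $t^2\in B$. Hence $H_n(A|B,X)=k$ for all $n$.

For every $n\ge3$, the segment
$$H_n(A,X)\to H_n(A|B,X)\to H_{n-1}(B,X)$$
is therefore $0\to k\to0$, which is not exact. This refutes (A).

### Example 2: exactness fails at $H_n(B,X)$, and (B) fails

Let $D\subset U$ be the algebras of diagonal and of upper triangular $2\times2$ matrices over $k$. Put
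$$R=k[\varepsilon]/(\varepsilon^2),\qquad B=R\otimes D\ \subset\ A=R\otimes U.$$
Then $M=Re_{12}$ and $M^2=0$. So $H_n(A|B,-)=0$ for $n\ge2$.

Regard any $U$-bimodule $Y$ as an $A$-bimodule on which $\varepsilon$ acts as zero. For $S=D$ or $S=U$, the Künneth formula gives
$$H_*(R\otimes S,Y)\cong H_*(R,k)\otimes H_*(S,Y),\tag{5}$$
compatibly with the inclusion $D\subset U$. Here $H_i(R,k)=\operatorname{Tor}^R_i(k,k)=k$ for every $i\ge0$.

The homology $H_*(D,Y)$ is $e_{11}Ye_{11}\oplus e_{22}Ye_{22}$, in degree zero. The standard bimodule resolution of the path algebra $U$ shows that $H_*(U,Y)$ is the homology of the complex
$$e_{22}Ye_{11}\longrightarrow e_{11}Ye_{11}\oplus e_{22}Ye_{22},\qquad y\longmapsto ye_{12}-e_{12}y,\tag{6}$$
placed in degrees $1$ and $0$.

Take $X=\operatorname{Mat}_2(k)$. Then (6) is the injection $k\to k^2$ given by $e_{21}\mapsto e_{22}-e_{11}$. By (5), each $I_n$ is a surjection $k^2\to k$. For every $n\ge1$, the segment
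$$H_{n+1}(A|B,X)\to H_n(B,X)\to H_n(A,X)$$
is therefore $0\to k^2\to k$, which cannot be exact. This refutes (A) for finite dimensional algebras.

Since $I_n$ is surjective, $\Gamma_n=0$ for all $n\ge1$. But the page (1) is concentrated in the column $p=1$, where
$$E^1_{1,q}=\operatorname{Tor}^{B^e}_q(X,Re_{12})=\operatorname{Tor}^{R^e}_q(e_{22}Xe_{11},R)=H_q(R,k)=k\qquad(q\ge1).$$
Any spectral sequence with this first page degenerates, and its abutment is $k$ in every degree $\ge2$. It cannot converge to $\Gamma_*$. This refutes (B).

### Example 3: the dimensions in (A′) must be finite

Keep $A$, $B$ and $X$ from Example 2, and let $X'=\operatorname{Mat}_2(k)/U$. By (5) and (6), $H_n(B,X')=0$ and $H_n(A,X')=k$ for $n\ge1$. So the gap for $X'$ is $k$ in every degree $n\ge2$.

Now take as coefficients the direct sum of $X$ and countably infinitely many copies of $X'$. For $n\ge2$, the gap $\Gamma_n$ has countably infinite dimension. So does $H_n(G)$, by (b) and because $G_n$ has countable dimension.

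The dimensions are thus equal. However, $H_{n+1}(A|B,-)=0$, and $I_n$ has a nonzero kernel coming from the summand $X$. So there is no nearly exact Jacobi–Zariski sequence.
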